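# STEPUP PROCEDURES AND THE SIMES INEQUALITY FOR STUDENT'S $t$-TESTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simes inequality underlies the standard stepup procedures for the FWER, the FDR and their generalized versions. For normal data, its known proofs under dependence assume known variances or one variance estimate shared by all tests. In practice, each variable usually has its own estimate. This article shows that the inequality holds for such $t$-tests, at every sample size, when the observations are multivariate totally positive of order two (MTP$_2$). The Hochberg and Hommel procedures then control the FWER, a generalized Hochberg procedure controls the $k$-FWER, and the one-sided Benjamini–Hochberg procedure controls the FDR. Without MTP$_2$, the inequality is shown to be false, even when all correlations are positive. It fails at every sample size and every level, for both one-sided and two-sided tests. Three hypotheses suffice at small levels. In large samples it also fails, at small enough levels, for the three paired $t$-tests comparing three treatments.

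## 1. Introduction

Most guarantees for stepup procedures under dependence rest on one inequality. If $P_{1:n}\le\cdots\le P_{n:n}$ are the ordered $p$-values of $n$ true null hypotheses, it states that

$$
Pr\Big\{\bigcup_{r=1}^n (P_{r:n}\le r\alpha/n)\Big\}\le\alpha. \tag{1.1}
$$

Simes [22] proved it under independence and conjectured that it holds for many dependent statistics. It gives the familywise error rate (FWER) control of the procedures of Hochberg [10] and Hommel [12]. Its left-hand side is also the false discovery rate (FDR) of the Benjamini–Hochberg (BH) procedure [3] when all hypotheses are true.

Sarkar and Chang [21] and Sarkar [19] established (1.1) for MTP$_2$ statistics. Sarkar [20] used the same condition to construct stepup procedures for the generalized FDR. Benjamini and Yekutieli [4] weakened MTP$_2$ to positive regression dependence, which covers one-sided normal tests with nonnegative correlations. One-sided tests with negative correlations can violate (1.1); see [11, 18]. More recently, Dobriban [6] and Lei [15] showed that the BH procedure can exceed its level for two-sided normal tests when some hypotheses are false. Whether (1.1) holds for all two-sided normal tests with known variances remains open. Zhang [23] proved it in several cases, including all sufficiently small levels for each fixed $n$.

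The $t$ statistics treated in this literature [4, 5, 19] share a single denominator. That model fits contrasts in an analysis of variance. It does not fit multiple endpoints, genes or voxels, where each variable has its own variance estimate and these estimates are themselves dependent. As far as we know, the published results neither prove nor disprove (1.1) for such tests.

We show that the answer depends on the kind of positive dependence. If the *observations* are MTP$_2$, then (1.1) holds, along with its usual consequences. Positive correlation alone is not enough, although it suffices for one-sided tests with known variances. Nor is (1.1) valid for all two-sided $t$-tests. The violations we find are very small, but they occur at every sample size and every level.

Section 2 proves the positive results, and Section 3 constructs the counterexamples. The model throughout is

$$
T_j=\sqrt{\nu}\,Z_j/\|W_j\|,\qquad j=1,\ldots,n. \tag{1.2}
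$$

Here $Z\sim N_n(\theta,\Sigma)$ for a correlation matrix $\Sigma$, and $W_j$ is the $j$th column of a $\nu\times n$ matrix whose rows are i.i.d. $N_n(0,\Sigma)$ and independent of $Z$. This is the canonical form of one-sample, paired, pooled two-sample and regression $t$-tests applied to each coordinate of normal data. Two-sided tests of $H_j:\theta_j=0$ use $P_j=Pr\{|t_\nu|\ge|T_j|\}$. One-sided tests of $H_j:\theta_j\le0$ use $P_j=Pr\{t_\nu\ge T_j\}$.

A stepup procedure with critical values $\alpha_1\le\cdots\le\alpha_n$ rejects the $R$ hypotheses with the smallest $p$-values, where $R=\max\{r:P_{r:n}\le\alpha_r\}$, or $R=0$ if there is no such $r$. The BH procedure has $\alpha_r=r\alpha/n$. Let $V$ be the number of false rejections and $n_0$ the number of true hypotheses. Following [14, 20],

$$
k\text{-FWER}=Pr\{V\ge k\},\qquad k\text{-FDR}=E\Big\{\frac{V}{R\vee1}\,I(V\ge k)\Big\}.
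$$

The case $k=1$ gives the FWER and the FDR.

## 2. Stepup procedures for MTP$_2$ observations

We say that $\Sigma$ satisfies *condition* (M) if it is nonsingular and the off-diagonal entries of $\Sigma^{-1}$ are nonpositive. This is the condition for a nonsingular normal vector to be MTP$_2$. We say that $\Sigma$ satisfies *condition* (M$'$) if (M) holds after changing the signs of some variables. This is the condition for the absolute values of a centered nonsingular normal vector to be MTP$_2$ [13]. Both conditions pass to subvectors.

The first lemma is a finite-dimensional version of the generalized second Ray–Knight theorem of Eisenbaum, Kaspi, Marcus, Rosen and Shi [8]. It is closely related to the infinite divisibility results of Griffiths [9] and Bapat [2], and to the monotonicity results of Eisenbaum [7]. We include a proof.

**LEMMA 2.1.** *Let $G^{(1)},\ldots,G^{(d)}$ be i.i.d. $N_n(0,\Sigma)$, where $\Sigma$ satisfies* (M), *and put $U_j=\sum_l (G^{(l)}_j)^2$. The conditional distribution of $(U_j)_{j\ne i}$ given $G_i^{(1)},\ldots,G_i^{(d)}$ depends only on $U_i$ and is stochastically increasing in $U_i$. Also, all entries of $\Sigma$ are nonnegative.*

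PROOF. Let $K$ be $\Sigma^{-1}$ with row and column $i$ removed, and let $h=(-\Sigma^{-1}_{ji})_{j\neq i}\ge0$. For one copy $G$, given $G_i=x$, the other coordinates are $N(xK^{-1}h,K^{-1})$. Thus, for $\Lambda=\mathrm{diag}(\lambda_j)$ with all $\lambda_j\ge0$, the conditional expectation of $\exp(-\frac12\sum_{j\ne i}\lambda_jU_j)$ is

$$
\Big\{\frac{\det K}{\det(K+\Lambda)}\Big\}^{d/2}\exp\Big[-\frac{U_i}{2}\big\{h'K^{-1}h-h'(K+\Lambda)^{-1}h\big\}\Big]. \tag{2.1}
$$

Write $K=D-A$, where $D$ is the diagonal part and $A\ge0$ entrywise. Since $K$ is positive definite, the Perron–Frobenius theorem shows that $D^{-1}A$ has spectral radius less than one. Hence

$$
(K+\Lambda)^{-1}=\sum_{r\ge0}(D+\Lambda)^{-1}\{A(D+\Lambda)^{-1}\}^r. \tag{2.2}
$$

Each factor $(D_{jj}+\lambda_j)^{-1}$ is the Laplace transform of a finite positive measure, and all coefficients in (2.2) are nonnegative. Therefore $h'(K+\Lambda)^{-1}h=\int e^{-\lambda'v}\mu(dv)$ for a finite measure $\mu$ on the nonnegative orthant.

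The exponential factor in (2.1) is now the Laplace transform of a compound Poisson process with Lévy measure $\mu$, evaluated at time $U_i/2$. The determinant factor is the transform of the conditional law at $U_i=0$. So $(U_j/2)_{j\ne i}$ is distributed as a vector with a fixed law plus an independent, coordinatewise nondecreasing process at time $U_i/2$. This proves the monotonicity.

Finally, (2.2) with $\Lambda=0$ gives $(\Sigma_{ji})_{j\ne i}=K^{-1}h\ge0$. □

The second lemma says that increasing a null $t$ statistic raises its numerator and lowers its denominator at the same time.

**LEMMA 2.2.** *Let $\theta_i\le0$ and $0<t<t'$. The conditional distributions of $(Z_i,\|W_i\|)$ given $T_i=t$ and given $T_i=t'$ have a coupling $(z,w)$, $(z',w')$ with $0<z\le z'$ and $w\ge w'$.*

PROOF. Given $T_i=t$, the densities of $Z_i$ and $\|W_i\|$ on $(0,\infty)$ are proportional, respectively, to

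$$
z^\nu\exp\Big\{-\frac{(z-\theta_i)^2}{2}-\frac{\nu z^2}{2t^2}\Big\}
\quad\text{and}\quad
w^\nu\exp\Big\{-\frac{w^2}{2}-\frac{(tw/\sqrt\nu-\theta_i)^2}{2}\Big\}.
$$

The first family increases with $t$ in the likelihood ratio order. The second decreases, because $\theta_i\le0$. So every quantile of $Z_i$ increases with $t$, and every quantile of $\|W_i\|$ decreases. For fixed $t$, the two variables are positive multiples of each other. Evaluating both quantile functions at one uniform variable therefore gives the coupling. □

**THEOREM 2.1.** *Let $\nu\ge1$ and $n\ge1$ be arbitrary.*

(i) *For one-sided tests, if $\Sigma$ satisfies* (M) *and $\alpha<1/2$, the BH procedure has $\mathrm{FDR}\le n_0\alpha/n$. Moreover, the $n_0$ null $p$-values satisfy* (1.1).

(ii) *For two-sided tests, if $\Sigma$ satisfies* (M$'$), *the $n_0$ null $p$-values satisfy* (1.1) *for every $0<\alpha<1$.*

PROOF. (i) Fix a true hypothesis $H_i$. Let $R_i$ be the number of BH rejections after $P_i$ is replaced by zero. Since $\alpha<1/2$, $R_i$ is a nondecreasing function of the positive parts $T_j^+$, $j\ne i$.

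Given $(Z_i,W_i)$, the remaining numerators and denominators are independent of each other. The numerators have a fixed covariance matrix and means $\theta_j+\Sigma_{ji}(Z_i-\theta_i)$, so they are stochastically increasing in $Z_i$. By Lemma 2.1, the denominators are stochastically increasing in $\|W_i\|$. Lemma 2.2 then shows that $(T_j^+)_{j\ne i}$ is stochastically increasing in $T_i>0$. Consequently,

$$
g_r(l)=Pr\{R_i\le l\mid P_i\le r\alpha/n\}
$$

is nondecreasing in $r$ for each $l$.

We finish with the argument of [4]. The hypothesis $H_i$ is rejected with $R=r$ exactly when $P_i\le r\alpha/n$ and $R_i=r$. Its contribution to the FDR is therefore

$$
\begin{aligned}
\sum_{r=1}^n\frac1r Pr\{P_i\le r\alpha/n,\ R_i=r\}
&\le\frac\alpha n\sum_{r=1}^n\{g_r(r)-g_r(r-1)\}\\
&=\frac\alpha n\Big[1+\sum_{r=1}^{n-1}\{g_r(r)-g_{r+1}(r)\}\Big]\le\frac\alpha n .
\end{aligned}\tag{2.3}
$$

Summing over the true hypotheses gives the FDR bound. Applying that bound to the true hypotheses alone gives (1.1).

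(ii) Discard the false hypotheses and change signs so that (M) holds. Apply Lemma 2.1 to the numerators with $d=1$ and to the denominators with $d=\nu$. By symmetry, the law of $(|Z_i|,\|W_i\|)$ given $|T_i|=t$ is the one in Lemma 2.2. Hence $(|T_j|)_{j\ne i}$ is stochastically increasing in $|T_i|$, and (2.3) applies again. □

**COROLLARY 2.1.** *Under either set of assumptions in Theorem 2.1, the Hochberg and Hommel procedures control the FWER at $\alpha$. For every $1\le k\le n$, the stepup procedure with the Lehmann–Romano* [14] *critical values*

$$
\alpha_r=\frac{k\alpha}{n+k-(r\vee k)},\qquad r=1,\ldots,n,
$$

*controls the $k$-FWER at $\alpha$. Under* (i), *the BH procedure controls the $k$-FDR at $\alpha$.*

PROOF. Hommel's procedure is the closure of the Simes test, so it is covered by (1.1). For the stepup procedure we argue as in [17, 20]. If $V=v\ge k$, then $R\le n-n_0+v$. The $v$th smallest null $p$-value is thus at most

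$$
\frac{k\alpha}{n_0+k-v}\le\frac{v\alpha}{n_0},
$$

and (1.1) applies. Hochberg's procedure is the case $k=1$. Finally, $k\text{-FDR}\le\mathrm{FDR}$. □

**REMARK 2.1.** Condition (M$'$) holds for nonsingular one-factor and first-order autoregressive correlations, and for nonnegative equicorrelation. It also holds for every nonsingular $2\times2$ correlation matrix. Hence two two-sided $t$-tests always satisfy (1.1), the singular case being immediate.

## 3. Failure of the Simes inequality

In this section $\theta=0$, and $\pi_\alpha(\Sigma)$ denotes the left-hand side of (1.1).

The probability of any event determined by the indicators $I(P_j\le r\alpha/n)$ is continuous in $\Sigma$. To see this, generate the data using the positive semidefinite square root of $\Sigma$, and note that each $P_j$ is uniform. We may therefore construct examples with singular $\Sigma$ having nonnegative entries. Replacing $\Sigma$ by

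$$
(1-2\gamma)\Sigma+\gamma I+\gamma\mathbf 1\mathbf 1' \tag{3.1}
$$

for small $\gamma>0$ preserves any strict violation, and gives a positive definite matrix with positive entries.

### 3.1. A geometric lemma

A small two-sided $p$-value is nearly proportional to $\|W_j/Z_j\|^\nu$. If three variables are linearly dependent, the three points $W_j/Z_j$ are collinear. This leads to the following Euclidean problem.

Let $\lambda$ be Lebesgue measure on $\mathbb R^\nu$, normalized to give the unit ball mass one. Put $p(x)=\|x\|^\nu$, so that $\lambda\{p\le t\}=t$. For three points $x,y,z$, let $S$ indicate that, for some $r\in\{1,2,3\}$, at least $r$ of $p(x),p(y),p(z)$ are at most $r$. Define

$$
\Phi(x,z,y)=S-I\{p(x)\le1\}-I\{p(z)\le1\}-I\{p(y)\le1\}.
$$

This function is bounded, and it vanishes unless at least two of the points have $p\le3$. For $0<\delta\le1/2$, define

$$
J(\delta)=\iint\Phi\big(x,(1-\delta)x+\delta y,y\big)\,\lambda(dx)\,\lambda(dy).
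$$

Any two of the three points determine $(x,y)$ linearly, so the integrand has compact support.

**LEMMA 3.1.** *We always have $J(\delta)\ge-4$. Moreover:*

(i) *If $1+3^{1/\nu}\delta\le2^{1/\nu}(1-\delta)$, then $J(\delta)>0$.*

(ii) *For all sufficiently large $\nu$, $J(\delta)\ge\nu^{-(\nu+1)/2}/8$ whenever $20/\nu\le\delta\le1/2$.*

PROOF. Put $z=(1-\delta)x+\delta y$. Say that a point lies in bin $r$ if its value of $p$ belongs to $I_r=(r-1,r]$. For each pair of the three points, consider the function

$$
I(\text{both are in bin }2)-I(\text{both are in bin }1).
$$

It integrates to zero. Indeed, the map from $(x,y)$ to that pair has constant Jacobian, and the two bins have equal measure.

Subtract these three functions from $\Phi$. The remainder is zero unless all three points have $p\le3$. In that case it equals

$$
1-N_1+\binom{N_1}{2}-\binom{N_2}{2},
$$

where $N_r$ is the number of points in bin $r$. By convexity of the norm, the bin of $z$ is at most the larger of the bins of $x$ and $y$. The possible values of the remainder are as follows.

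| Bins of $x,y$, in either order | $z$ in bin 1 | $z$ in bin 2 | $z$ in bin 3 |
|---|---|---|---|
| 1, 1 | 1 | – | – |
| 1, 2 | 0 | −1 | – |
| 2, 2 | −1 | −2 | – |
| 1, 3 | 0 | 0 | 0 |
| 2, 3 | 0 | 0 | 1 |
| 3, 3 | 0 | 1 | 1 |

Write $M(A,B;t)$ for the $\lambda\times\lambda$ measure of $\{p(x)\in A,\ p(y)\in B,\ p(z)>t\}$. Each ordered pair of bins has measure one, so the table gives

$$
J(\delta)=M(I_3,I_3;1)+M(I_3,I_2;2)+M(I_2,I_3;2)-M([0,2],[0,2];1). \tag{3.2}
$$

In particular, $J(\delta)\ge-4$.

(i) Put $u=(1-\delta)^{-\nu}$. For fixed $y$, we have $\lambda\{x:p(z)\le t\}=ut$. The assumption on $\delta$ ensures that $p(z)\le1$ and $p(y)\le3$ imply $p(x)\le2$. Hence

$$
M(I_3,I_3;1)=1,\qquad M([0,2],[0,2];1)=4-2u.
$$

By convexity,

$$
M(I_3,I_2;2)=M([0,3],I_2;2)\ge3-2u.
$$

It follows that $J(\delta)\ge M(I_2,I_3;2)$. This is positive: take $x$ and $y$ in nearly the same direction, with $p(x)$ just below 2 and $p(y)$ just below 3.

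(ii) Under $\lambda\times\lambda$, the directions of $x$ and $y$ are independent, uniform and independent of their lengths. Let $C$ be the cosine of the angle between them, and let $G(h)=Pr\{1-C<h\}$. For $\nu\ge3$, $G$ has density $c_\nu\{t(2-t)\}^{(\nu-3)/2}$ on $(0,2)$, with $c_\nu\ge1/2$. Put

$$
R_1=2^{1/\nu},\qquad R_2=(5/2)^{1/\nu},\qquad h_l=\frac{1-R_l^{-2}}{2\delta(1-\delta)}.
$$

When $\|x\|=\|y\|=R_l$, we have $\|z\|>1$ exactly when $1-C<h_l$. For large $\nu$, uniformly in $20/\nu\le\delta\le1/2$,

$$
1/\nu\le h_2\le0.1,\qquad h_2/h_1\ge1.3.
$$

The last inequality holds because $h_2/h_1\to\log(5/2)/\log2>1.3$.

For fixed directions, $\|z\|$ is convex in $(\|x\|,\|y\|)$. It is at most one at every vertex of $[0,R_1]^2$, except possibly $(R_1,R_1)$. Thus the last measure in (3.2) is at most $4G(h_1)$.

If $C\ge0$, then $\|z\|$ increases with both lengths. Restricting $p(x)$ and $p(y)$ to $(5/2,3]$ shows that the first measure in (3.2) is at least $G(h_2)/4$.

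The formula for the density gives

$$
\frac{G(h_2)}{G(h_1)}\ge(0.95\times1.3)^{(\nu-3)/2},\qquad
G(h_2)\ge\frac{h_2^{(\nu-1)/2}}{\nu-1}\ge\nu^{-(\nu+1)/2}.
$$

For large $\nu$ the ratio exceeds 32, and then $J(\delta)\ge G(h_2)/8$. □

**REMARK 3.1.** The set $\{S=1\}$, viewed as a function of a common translation of the three points, is a level set of the centered Hardy–Littlewood maximal function of three point masses. Such sets are known to exceed the total mass for suitable configurations [1, 16]. That fact alone gives no counterexample here, because sampling dilates the configuration at random. Lemma 3.1 provides an excess that survives integration over dilations.

### 3.2. Positively correlated observations

**THEOREM 3.1.** *Let $\nu\ge1$ and $n=3$, and consider either one-sided or two-sided tests. There are constants $c>0$ and $\alpha_0>0$ such that, for every $0<\alpha\le\alpha_0$, some positive definite correlation matrix with positive entries satisfies*

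$$
\pi_\alpha(\Sigma)>(1+c)\alpha.
$$

PROOF. Fix $\delta>0$ as in Lemma 3.1(i), and put $(b_1,b_2,b_3)=(0,\delta,1)$. Let $(Z_0,W_0)$ and $(Z_*,W_*)$ be independent standard normal vectors in $\mathbb R^{1+\nu}$. For $s,\varepsilon>0$, define

$$
(Z_j,W_j)=\frac{(Z_0,W_0)+\varepsilon sb_j(Z_*,W_*)}{(1+\varepsilon^2s^2b_j^2)^{1/2}},\qquad j=1,2,3.
$$

This is model (1.2) with positive correlations.

For small $u$, define $\rho(u)$ by writing $\{P_j\le u\}$ as $\{\|W_j\|\le\rho(u)|Z_j|\}$ in the two-sided case, and as $\{\|W_j\|\le\rho(u)Z_j\}$ in the one-sided case. Let $\xi=|Z_0|$ or $\xi=Z_0^+$, respectively. Let $f$ be the density of $W_0$ with respect to $\lambda$. Dominated convergence gives

$$
u\sim f(0)\,\rho(u)^\nu E\xi^\nu,\qquad u\to0. \tag{3.3}
$$

Choose $\varepsilon=\rho(\alpha/3)$. Then $\rho(r\alpha/3)/\varepsilon\to r^{1/\nu}$ as $\alpha\to0$.

For $d\in\mathbb R^\nu$, let $A(d)$ be the set of $x$ for which $S=1$ at the points $x,\ x+\delta d,\ x+d$. Put

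$$
\Delta(d)=\lambda\{A(d)\}-3=\int\Phi(x,x+\delta d,x+d)\,\lambda(dx).
$$

The function $\Delta$ is bounded, has compact support, and satisfies $\int\Delta\,d\lambda=J(\delta)>0$.

Substitute $W_0=\varepsilon x$ in the integral defining $\pi_\alpha(\Sigma)$. When $\xi>0$, the rejection indicator converges, for almost every $x$, to the indicator of $x/\xi\in A(sW_*/\xi)$. Fatou's lemma and (3.3) give

$$
\liminf_{\alpha\to0}\frac{\pi_\alpha(\Sigma)}{\alpha}\ge1+\frac{E\{\xi^\nu\Delta(sW_*/\xi);\ \xi>0\}}{3E\xi^\nu}. \tag{3.4}
$$

A change of variables and dominated convergence show that, as $s\to\infty$,

$$
\begin{aligned}
s^\nu E\{\xi^\nu\Delta(sW_*/\xi);\ \xi>0\}
&=E\Big\{\xi^{2\nu}\int\Delta(v)f(\xi v/s)\,\lambda(dv)\Big\}\\
&\longrightarrow f(0)\,E\xi^{2\nu}\,J(\delta)>0.
\end{aligned}
$$

Fix $s$ so large that the right-hand side of (3.4) exceeds one, and call it $1+2c$. Then $\pi_\alpha(\Sigma)>(1+c)\alpha$ for all small $\alpha$. The perturbation (3.1) completes the proof. □

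We now pass from small levels to every level.

**THEOREM 3.2.** *Let $\nu\ge1$ and $0<\alpha<1$, and consider either one-sided or two-sided tests. For all sufficiently large $n$, some positive definite correlation matrix with positive entries satisfies $\pi_\alpha(\Sigma)>\alpha$.*

*Moreover, for every $k\ge1$, there are a dimension and a matrix of this kind for which the BH procedure has $k\text{-FDR}>\alpha$.*

PROOF. Put $\eta=3\alpha/n$ and $\beta=\alpha-\eta$. Take $n>3$ so large that $\eta\le\alpha_0$ and $\eta<(1-\alpha)c$, where $c$ and $\alpha_0$ are from Theorem 3.1.

Choose the first three variables by that theorem, at level $\eta$. Let $\mathcal E$ be the event that their Simes test rejects at level $\eta$, so that $Pr(\mathcal E)>(1+c)\eta$. Let the other $n-3$ variables be identical to each other and independent of the first three, with common $p$-value $P_0$. Define

$$
L=\#\{j\le3:P_j\le\beta\},\qquad \tau=\beta+L\eta/3=(n-3+L)\alpha/n.
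$$

Then $\tau\le\alpha$ and $E\tau=\beta(1+\eta)$.

The full Simes test rejects on $\mathcal E$, since its first three critical values are $\eta/3$, $2\eta/3$ and $\eta$. It also rejects if $P_0\le\tau$, since then at least $n-3+L$ of the $p$-values are at most $\tau$. Therefore

$$
\begin{aligned}
\pi_\alpha(\Sigma)&\ge Pr(\mathcal E)+E(\tau;\mathcal E^c)\\
&\ge(1-\alpha)Pr(\mathcal E)+\beta(1+\eta)\\
&>\alpha+\eta\{(1-\alpha)c-\eta\}>\alpha.
\end{aligned}
$$

Now apply (3.1).

For the last assertion, repeat every variable $k$ times before applying (3.1). Whenever the original Simes test rejects, the BH procedure on the enlarged family makes at least $k$ rejections. All hypotheses are true, so $k\text{-FDR}=Pr\{R\ge k\}>\alpha$. □

### 3.3. Paired comparisons

The preceding examples use correlations close to one. The next theorem shows that such correlations are not needed.

**THEOREM 3.3.** *Let $\Sigma$ be a $3\times3$ correlation matrix of rank two with no off-diagonal entry equal to $\pm1$. There is a $\nu_0$ such that, for each $\nu\ge\nu_0$, the two-sided tests satisfy $\pi_\alpha(\Sigma)>\alpha$ for all sufficiently small $\alpha$.*

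PROOF. There are nonzero constants $\beta_j$ with $\sum\beta_jZ_j=0$ and $\sum\beta_jW_j=0$. With $\varepsilon=\rho(\alpha/3)$ as before, put

$$
a_j=\beta_jZ_j,\qquad x_j=W_j/(\varepsilon Z_j).
$$

Then $\sum a_j=0$ and $\sum a_jx_j=0$. Let $m_1\le m_2$ be the two smallest values of $|a_j|$, and put $\delta=m_1/(m_1+m_2)$. The point with the largest $|a_j|$ is a convex combination of the other two, with weights $1-\delta$ and $\delta$.

Given $Z$, those two outer points $x_i,x_j$ have density

$$
\varepsilon^{2\nu}(m_1m_2)^\nu f_{ij}(\varepsilon a_ix_i,\varepsilon a_jx_j)
$$

with respect to $\lambda\times\lambda$, where $f_{ij}$ is the density of $(\beta_iW_i,\beta_jW_j)$. These three normal densities have the same maximum $f_0=f_{ij}(0,0)$, because the pairs are related by volume-preserving linear maps.

The difference $\pi_\alpha(\Sigma)-\alpha$ is the expectation of the Simes indicator minus $\sum_jI(P_j\le\alpha/3)$. As a function of the points $x_j$, this quantity is bounded and converges almost everywhere to $\Phi$. For small $\alpha$, it vanishes unless two of the points have norm at most 4. That region has measure at most a constant times $\delta^{-\nu}$, and

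$$
(m_1m_2)^\nu\delta^{-\nu}=\{m_2(m_1+m_2)\}^\nu
$$

is integrable. Dominated convergence therefore gives

$$
\lim_{\alpha\to0}\frac{\pi_\alpha(\Sigma)-\alpha}{\varepsilon^{2\nu}}=f_0\,E\{(m_1m_2)^\nu J(\delta)\}. \tag{3.5}
$$

It remains to show that this limit is positive. Write $Z$ as a linear image of a standard bivariate normal vector, with radius $Q$ and independent angle $\varphi$. Then $\delta$ depends only on $\varphi$. Also, $m_1+m_2=Qg(\varphi)$, where $0<g_-\le g\le g_+<\infty$. The probability $q=Pr\{\delta\ge1/4\}$ is positive. None of $q,g_-,g_+$ depends on $\nu$.

Since $m_1m_2=\delta(1-\delta)Q^2g^2$, Lemma 3.1 gives, for large $\nu$,

$$
\frac{E\{(m_1m_2)^\nu J(\delta)\}}{EQ^{2\nu}}\ge\frac q8\Big(\frac{3g_-^2}{16}\Big)^\nu\nu^{-(\nu+1)/2}-4\Big(\frac{20g_+^2}{\nu}\Big)^\nu.
$$

The right-hand side is positive for all large $\nu$. □

**REMARK 3.2.** Suppose that each of $\nu+1$ subjects is measured under three treatments, with normal errors having any nonsingular covariance matrix. The three paired $t$-tests satisfy the assumptions of Theorem 3.3. Thus, in large samples, the BH procedure applied to these tests exceeds its level at all sufficiently small $\alpha$, even with independent errors. With known variances, the opposite conclusion holds at all sufficiently small $\alpha$ [23]. How small $\alpha$ must be in Theorem 3.3 depends on $\nu$.

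### 3.4. A numerical example

Take $\nu=1$ and $\delta=1/5$ in the proof of Theorem 3.1. The set $A(d)$ is then a union of intervals. The function $2\Delta(d)$ is even, vanishes for $d\ge20$, and is linear between the following values.

| $d$ | 0 | 1.25 | 2 | 4 | 5 | 6 | 10 | 15 | 20 |
|---|---|---|---|---|---|---|---|---|---|
| $2\Delta(d)$ | 0 | −1.25 | −1.4 | 0.2 | 0 | −0.8 | 0 | 1 | 0 |

Integration gives $J(1/5)=1/16$, which equals the lower bound $M(I_2,I_3;2)$ in the proof of Lemma 3.1(i). The right-hand side of (3.4) becomes

$$
1+\frac1{3s}\int_0^\infty\Delta(v)\,(1+v^2/s^2)^{-3/2}\,dv.
$$

At $s=200$, this is approximately $1.00007$. The example shows that the exact inequality fails. It does not indicate a practically important loss of error control.

## 4. Concluding remarks

For $t$-tests with separately estimated variances, MTP$_2$ can be checked on the observations. The joint density of the $t$ statistics is not needed. Under that condition, the procedures in Corollary 2.1 keep their nominal levels in finite samples. The condition cannot be replaced by positive correlation, nor can it be dropped for two-sided tests. For two-sided tests, three is the smallest number of hypotheses at which the Simes inequality can fail.

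Several questions are not settled here. We have not determined the largest possible value of $\pi_\alpha(\Sigma)/\alpha$. Our counterexamples do not show that the Hochberg or Hommel procedure fails, since these can reject less often than the Simes test. The procedures of [20] based on $k$th order joint null distributions require conditioning on several statistics at once, which Theorem 2.1 does not cover. Finally, the two-sided inequality with known variances remains open. Theorem 3.2 shows that it cannot be obtained by proving the inequality for $t$-tests and letting $\nu\to\infty$.

## REFERENCES

[1] ALDAZ, J. M. (1998). Remarks on the Hardy–Littlewood maximal function. *Proc. Roy. Soc. Edinburgh Sect. A* **128** 1–9.

[2] BAPAT, R. B. (1989). Infinite divisibility of multivariate gamma distributions and M-matrices. *Sankhyā Ser. A* **51** 73–78.

[3] BENJAMINI, Y. and HOCHBERG, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57** 289–300.

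[4] BENJAMINI, Y. and YEKUTIELI, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

[5] BLOCK, H. W., SAVITS, T. H., WANG, J. and SARKAR, S. K. (2013). The multivariate-$t$ distribution and the Simes inequality. *Statist. Probab. Lett.* **83** 227–232.

[6] DOBRIBAN, E. (2026). The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

[7] EISENBAUM, N. (2014). Characterization of positively correlated squared Gaussian processes. *Ann. Probab.* **42** 559–575.

[8] EISENBAUM, N., KASPI, H., MARCUS, M. B., ROSEN, J. and SHI, Z. (2000). A Ray–Knight theorem for symmetric Markov processes. *Ann. Probab.* **28** 1781–1796.

[9] GRIFFITHS, R. C. (1984). Characterization of infinitely divisible multivariate gamma distributions. *J. Multivariate Anal.* **15** 13–20.

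[10] HOCHBERG, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* **75** 800–802.

[11] HOCHBERG, Y. and ROM, D. (1995). Extensions of multiple testing procedures based on Simes' test. *J. Statist. Plann. Inference* **48** 141–152.

[12] HOMMEL, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. *Biometrika* **75** 383–386.

[13] KARLIN, S. and RINOTT, Y. (1981). Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. *Ann. Statist.* **9** 1035–1049.

[14] LEHMANN, E. L. and ROMANO, J. P. (2005). Generalizations of the familywise error rate. *Ann. Statist.* **33** 1138–1154.

[15] LEI, L. (2026). How much can Gaussian dependence inflate the Benjamini–Hochberg procedure's FDR? arXiv:2607.14812.

[16] MELAS, A. D. (2003). The best constant for the centered Hardy–Littlewood maximal inequality. *Ann. of Math.* **157** 647–688.

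[17] ROMANO, J. P. and SHAIKH, A. M. (2006). Stepup procedures for control of generalizations of the familywise error rate. *Ann. Statist.* **34** 1850–1873.

[18] SAMUEL-CAHN, E. (1996). Is the Simes improved Bonferroni procedure conservative? *Biometrika* **83** 928–933.

[19] SARKAR, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: A proof of the Simes conjecture. *Ann. Statist.* **26** 494–504.

[20] SARKAR, S. K. (2007). Stepup procedures controlling generalized FWER and generalized FDR. *Ann. Statist.* **35** 2405–2420.

[21] SARKAR, S. K. and CHANG, C.-K. (1997). The Simes method for multiple hypothesis testing with positively dependent test statistics. *J. Amer. Statist. Assoc.* **92** 1601–1608.

[22] SIMES, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73** 751–754.

[23] ZHANG, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
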